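\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lt}{\mathcal{L}^2_{\mathcal{T}}}

\begin{document}

\title{Consistency of regularized functional inverse regression: a projection approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regularized functional SIR estimates a direction of dimension reduction by maximizing a penalized Rayleigh quotient. \cite{FV} proved that a maximizer exists with probability tending to one and that it is consistent. We derive both statements from a single inequality. This inequality provides a Hilbert norm for which the estimate is the point of a hyperplane nearest to the origin. Evaluated at that point, it bounds the estimation error. The proof uses neither compactness nor spectral theory, needs no additional assumption, and also gives uniqueness.
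\end{abstract}

\section{Introduction}

When a response has to be predicted from a curve, such as an absorbance spectrum or a periodogram, it is natural to begin by replacing the curve with a few linear scores. Sliced Inverse Regression (SIR), due to \cite{Li} and extended to curves by \cite{FY}, obtains these scores from a generalized eigenvalue problem. For curves the problem is ill posed, since the covariance operator has no bounded inverse. \cite{FV} stabilize it by a roughness penalty and feed the scores to a perceptron. Their main result (their Theorem~2) is the existence and consistency of the leading penalized direction.

Their proof follows the one given by \cite{LMS} for smoothed canonical correlation analysis. For existence, the numerator of the Rayleigh quotient is extended to a weakly continuous function on a weakly compact set. For consistency, three quotients are compared: the population one, its penalized version and the empirical one. One shows in turn that the maximum of the second tends to that of the first, that the third is uniformly close to the second, that the empirical maximum converges, and that the population quotient evaluated at the estimate converges. The gap between the first two eigenvalues enters at the very end.

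A similar chain of statements is established for robust canonical correlations by \citet[Theorem~1]{BK}. In another direction, minimax rates have been obtained, in more specific settings, for functional SIR with a reproducing kernel penalty \citep{WL} and with spectral truncation \citep{CTHLL}. We know of no simplification of the proof under the original assumptions.

In this paper, we use the gap at the beginning. It yields one inequality, (\ref{key}) below, which replaces both the compactness argument and the chain of limits. The empirical quotient has to converge only at one fixed vector, the true direction. The only facts taken from functional analysis are the completeness of a Sobolev space and the existence of a unique point of least norm in a closed affine hyperplane of a Hilbert space.

Section~\ref{sec:sir} recalls the model. Section~\ref{sec:main} states the theorem and explains where the ingredients come from, and Section~\ref{sec:rate} adds a rate of convergence. Complete proofs are in the Appendix. The training of the perceptron, which is the subject of a separate theorem of \cite{FV}, is not considered here.

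\section{Sliced Inverse Regression}
\label{sec:sir}

Let $\mathcal{T}$ be a compact interval and $\Lt$ the space of square integrable real functions on $\mathcal{T}$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The regressor $X$ is a centered random element of $\Lt$. The response $Y$ is a function of $q$ linear scores of $X$ and of an independent noise, and the directions defining these scores span the EDR (Effective Dimension Reduction) space. We write
\[
\Gamma=E(X\otimes X)\qquad\text{and}\qquad B=\mathrm{Var}(E(X|Y))
\]
for the operators denoted by $\Gamma_X$ and $\Gamma_{E(X|Y)}$ in \cite{FV}. Both are self-adjoint and nonnegative and, as in that paper, $\Gamma$ is positive definite. SIR relies on the linearity condition
\begin{quote}
\textbf{(A1)} for every $u\in\Lt$, the conditional expectation of $\langle u,X\rangle$ given the $q$ scores is a linear function of them.
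\end{quote}
The targets of the method are the $\Gamma$-orthonormal eigenvectors $a_1,\dots,a_q$ of $\Gamma^{-1}B$ with positive eigenvalues $\lambda_1\geq\dots\geq\lambda_q$. Under \textbf{(A1)}, they lie in the EDR space \citep{FY}. From their definition we only use
\begin{equation}
\label{eig}
Ba_1=\lambda_1\Gamma a_1,\qquad \langle\Gamma a_1,a_1\rangle=1.
\end{equation}

Given an i.i.d.\ sample $(X^n,Y^n)_{n\leq N}$, the operator $\Gamma$ is estimated by
\[
\Gamma^N=\frac1N\sum_{n=1}^N X^n\otimes X^n-\overline X\otimes\overline X,
\]
where $\overline X$ is the sample mean. The estimate $B^N$ of $B$ may be any operator satisfying \textbf{(A4)} below. Only its quadratic form matters, so we may replace it by its symmetric part and take it to be self-adjoint.

\section{Regularized functional SIR}

\subsection{Main result}
\label{sec:main}

Let $\cS$ be the space of those $a\in\Lt$ whose weak second derivative $D^2a$ belongs to $\Lt$, and put $[a,b]=\langle D^2a,D^2b\rangle$. For a regularization parameter $\alpha=\alpha_N>0$, define on $\cS$
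\[
Q_\alpha(a)=\langle\Gamma a,a\rangle+\alpha[a,a],\qquad
Q^N_\alpha(a)=\langle\Gamma^N a,a\rangle+\alpha[a,a].
\]
The direction $a_1$ is estimated by maximizing
\[
\gamma^N(a)=\frac{\langle B^Na,a\rangle}{Q_\alpha^N(a)},
\]
with the convention that $\gamma^N(a)=0$ when the denominator vanishes. The assumptions, and their numbering, are those of \cite{FV}:
\begin{quote}
\textbf{(A2)} $E\|X\|^4$ is finite;

\textbf{(A3)} $\rho_\alpha=\inf\{Q_\alpha(a):a\in\cS,\ \|a\|=1\}$ is positive for every $\alpha>0$;

\textbf{(A4)} $B^N$ is bounded and $\|B^N-B\|_{\mathrm{op}}=O_p(N^{-1/2})$;

\textbf{(A5)} $\alpha\to0$ and $\sqrt N\alpha\to+\infty$;

\textbf{(A6)} the $a_j$ lie in $\cS$, $0\leq\lambda_2<\lambda_1$, and $\langle Bu,u\rangle\leq\lambda_2\langle\Gamma u,u\rangle$ whenever $\langle\Gamma u,a_1\rangle=0$.
\end{quote}

\begin{theorem}
\label{main}
Assume \textnormal{\textbf{(A1)--(A6)}}. With probability tending to one, $\gamma^N$ attains its maximum on $\cS$, exactly one maximizer $a_1^N$ satisfies $\langle\Gamma a_1^N,a_1\rangle=1$, and the other maximizers are its nonzero multiples. Moreover, as $N\to+\infty$,
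\[
\langle\Gamma(a_1^N-a_1),a_1^N-a_1\rangle+\alpha[a_1^N,a_1^N]\to_p0.
\]
\end{theorem}

This is Theorem~2 of \cite{FV}, with uniqueness and the nonnegative term $\alpha[a_1^N,a_1^N]$ added to the conclusion.

\begin{remark}
The idea is to work with the quadratic form $F(a)=(\sup\gamma^N)\,Q_\alpha^N(a)-\langle B^Na,a\rangle$. It is nonnegative, it can be defined before any maximizer is known, and its nonzero zeros are the maximizers. Because of the gap, adding a multiple of $\langle\Gamma a,a_1\rangle^2$ turns $F$ into a squared Hilbert norm. The added term is constant on the hyperplane $\langle\Gamma a,a_1\rangle=1$ used to normalize the estimate, so minimizing $F$ there is an orthogonal projection.
\end{remark}

\begin{remark}
Several ingredients are borrowed, although all the inequalities are proved below. Measuring the sampling error relative to $Q_\alpha$, as in (\ref{rel}), comes from \cite{LMS} and \cite{FV}. Inequality (\ref{gap}) is the classical bound of \cite{Eck}, and a form of it closes the proof of \cite{FV}. Making a nonnegative form coercive by a rank-one term is the principle of Poincar\'e-type inequalities such as that of \cite{PT}. Solving a perturbed eigenvalue problem on a complement of the unperturbed eigenvector is the principle of the Feshbach--Schur method; see \cite{DSS}. Our contribution is to combine these ideas so that one inequality gives the whole theorem.
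\end{remark}

\begin{remark}
The proof applies unchanged to any nonnegative symmetric penalty satisfying the assumptions whose domain is complete for the norm $(\|a\|^2+[a,a])^{1/2}$. This includes the ridge penalty $[a,b]=\langle a,b\rangle$ on $\Lt$. In that case \textbf{(A4)} does not make the numerator of $\gamma^N$ weakly continuous on bounded sets, so weak compactness alone would not give existence.
\end{remark}

\subsection{Rate of convergence}
\label{sec:rate}

Theorem~\ref{main} is obtained by applying (\ref{key}) to $a_1^N$. Applying it to $a_1^N-a_1$ gives the following complement, on which the theorem does not depend.

\begin{proposition}
\label{rate}
Under \textnormal{\textbf{(A1)--(A6)}}, $Q_\alpha(a_1^N-a_1)=O_p(\alpha)$.
\end{proposition}

Thus the mean squared error of the first score is at most of the order of the regularization parameter, and the roughness of $a_1^N$ stays bounded in probability.

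\appendix
\section{Appendix}

Throughout, $N$ is large enough for $\alpha\leq1$, and we write $\ell(a)=\langle\Gamma a,a_1\rangle$ and $g=\lambda_1-\lambda_2>0$.

\subsection{Theorem \ref{main}}

Put $\delta=\max\{\|\Gamma^N-\Gamma\|_{\mathrm{op}},\|B^N-B\|_{\mathrm{op}}\}$ and
\[
\varepsilon=\frac{\delta}{\alpha\rho_1},\qquad
\kappa=(1-\varepsilon)\gamma^N(a_1)-\lambda_2-\varepsilon .
\]
In Hilbert--Schmidt norm, the average of the $X^n\otimes X^n$ has variance at most $E\|X\|^4/N$, and $E\|\overline X\|^2=E\|X\|^2/N$. So \textbf{(A2)} and \textbf{(A4)} give $\delta=O_p(N^{-1/2})$. By \textbf{(A5)} and (\ref{eig}), it follows that $\varepsilon\to_p0$ and $\gamma^N(a_1)\to_p\lambda_1$, whence $\kappa\to_pg$. The event $\{\varepsilon<1,\ \kappa>0\}$ therefore has probability tending to one, and we fix a sample in this event.

\medskip
\emph{The inequality:} Let $a\in\cS$. By \textbf{(A3)}, $Q_\alpha(a)\geq\alpha Q_1(a)\geq\alpha\rho_1\|a\|^2$, so
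\begin{equation}
\label{rel}
|Q_\alpha^N(a)-Q_\alpha(a)|\leq\varepsilon Q_\alpha(a),\qquad
|\langle(B^N-B)a,a\rangle|\leq\varepsilon Q_\alpha(a).
\end{equation}
Write $a=\ell(a)a_1+u$. By (\ref{eig}), $\langle\Gamma a_1,u\rangle=\langle Ba_1,u\rangle=0$, and \textbf{(A6)} gives
\begin{equation}
\label{gap}
\langle Ba,a\rangle\leq\lambda_1\ell(a)^2+\lambda_2\langle\Gamma u,u\rangle
=g\,\ell(a)^2+\lambda_2\langle\Gamma a,a\rangle .
\end{equation}
The supremum $M=\sup_{\cS}\gamma^N$ is finite, because $B^N$ is bounded and $Q_\alpha^N(a)\geq(1-\varepsilon)\alpha\rho_1\|a\|^2$. The quadratic form
\[
F(a)=M\,Q_\alpha^N(a)-\langle B^Na,a\rangle
\]
is nonnegative, and $a\neq0$ maximizes $\gamma^N$ if and only if $F(a)=0$. Since $\kappa>0$, we have $M\geq\gamma^N(a_1)>0$. Hence, by (\ref{rel}) and (\ref{gap}),
\[
M\,Q_\alpha^N(a)\geq(1-\varepsilon)\gamma^N(a_1)\,Q_\alpha(a),\qquad
\langle B^Na,a\rangle\leq g\,\ell(a)^2+(\lambda_2+\varepsilon)Q_\alpha(a).
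\]
Subtracting, we obtain
\begin{equation}
\label{key}
\boxed{\ \kappa\,Q_\alpha(a)\leq F(a)+g\,\ell(a)^2\quad\text{for all }a\in\cS.\ }
\end{equation}

\medskip
\emph{Existence:} The Sobolev space $\cS$ is complete for the squared norm $\|a\|^2+[a,a]$. The quadratic form $F+g\ell^2$ is at most a constant times this squared norm, because the operators involved are bounded. By (\ref{key}), it is at least $\kappa\alpha\max\{\rho_1\|a\|^2,[a,a]\}$. It is therefore the square of an equivalent Hilbert norm on $\cS$. The closed affine hyperplane $\{\ell=1\}$ has a unique point of least norm. In other words, $F$ has a unique minimizer $a_1^N$ on this hyperplane.

Let $c=F(a_1^N)\geq0$. By homogeneity, $F\geq c\,\ell^2$ on $\cS$. If $c$ were positive, (\ref{key}) and (\ref{rel}) would give
\[
(1+g/c)\,F\geq\kappa\,Q_\alpha\geq(\kappa/2)\,Q_\alpha^N .
\]
Then $M-\gamma^N=F/Q_\alpha^N$ would be bounded away from zero on $\cS\setminus\{0\}$, contrary to the definition of $M$. So $F(a_1^N)=0$, and $a_1^N$ maximizes $\gamma^N$. If $a$ is any maximizer, then $F(a)=0$, so $\ell(a)\neq0$ by (\ref{key}), and $a/\ell(a)=a_1^N$ by uniqueness.

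\medskip
\emph{Consistency:} Since $\ell(a_1^N)=1$ and $F(a_1^N)=0$, expanding the square and applying (\ref{key}) gives
\[
\langle\Gamma(a_1^N-a_1),a_1^N-a_1\rangle+\alpha[a_1^N,a_1^N]
=Q_\alpha(a_1^N)-1\leq\frac g\kappa-1 .
\]
The right-hand side tends to zero in probability. \qed

\subsection{Proposition \ref{rate}}

We stay on the same event and put $u=a_1^N-a_1$, so that $\ell(u)=0$ and $\langle Ba_1,u\rangle=0$. Let $F(\cdot,\cdot)$ be the symmetric bilinear form associated with $F$. As $F\geq0$ and $F(a_1^N)=0$, the Cauchy--Schwarz inequality gives $F(a_1^N,u)=0$, that is, $F(u)=-F(a_1,u)$. By (\ref{key}),
\begin{align*}
\kappa\,Q_\alpha(u)
&\leq\langle(B^N-B)a_1,u\rangle-M\langle(\Gamma^N-\Gamma)a_1,u\rangle-M\alpha[a_1,u]\\
&\leq\Big\{(1+M)\,\varepsilon\sqrt{\rho_1}\,\|a_1\|+M[a_1,a_1]^{1/2}\Big\}\sqrt{\alpha\,Q_\alpha(u)},
\end{align*}
where we used $\delta=\varepsilon\alpha\rho_1$, $\alpha\rho_1\|u\|^2\leq Q_\alpha(u)$ and $\alpha[u,u]\leq Q_\alpha(u)$. Finally, (\ref{rel}), (\ref{gap}) and $\ell(a)^2\leq\langle\Gamma a,a\rangle$ give $M\leq(\lambda_1+\varepsilon)/(1-\varepsilon)$. The factor in braces is thus $O_p(1)$. Since $\kappa\to_pg>0$, we conclude that $Q_\alpha(u)=O_p(\alpha)$. \qed

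\end{document}
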